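\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mdframed}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}{Question}
\newcommand{\Stab}{\textup{\textsc{StabGIG}}}
\newcommand{\UGIG}{\textup{\textsc{UGIG}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\LS}{\ensuremath{\mathsf{L}}}

\title{Recognizing Minor-Free Intersection Graphs Stabbed by a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborty, Gajjar \& Rusu proved that \emph{stabbable grid intersection graphs} and \emph{grounded \LS-graphs} are \NP-complete to recognize. We settle the complexity of both problems on $K_t$-minor-free graphs and on graphs of treewidth at most $t$, for every $t$.

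Recognizing stabbable grid intersection graphs is \NP-complete on graphs of arbitrarily large girth that become a tree when two vertices are deleted. These graphs have treewidth at most $3$ and no $K_5$ minor. This answers a question of Chakraborty, Gajjar \& Rusu, and none of the numbers $2$, $3$, $5$ can be lowered unless $\mathsf P=\NP$. The hardness extends to every class between stabbable (or unit) grid intersection graphs and 1-string graphs, whereas string graphs can be recognized in polynomial time on these inputs.

In contrast, grounded \LS-graphs can be recognized in linear time on every proper minor-closed class.
\end{abstract}

\section{Introduction}

Many classes of geometric intersection graphs are hard to recognize, and yet contain all planar graphs or all planar bipartite graphs. One would like to know how far from planar an input has to be before the difficulty appears. We study this question for two classes whose objects all meet a common line.

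A \emph{grid intersection graph} is the intersection graph of horizontal and vertical segments, where parallel segments are disjoint. It is \emph{stabbable} (a \Stab) if the segments can be chosen so that one straight line meets them all, and it is a \UGIG{} if they can be chosen of unit length. Neither class contains the other~\cite{CFHW}. A \emph{string graph} is the intersection graph of simple curves in the plane. It is a \emph{1-string graph} if the curves can be chosen so that two of them share at most one point, at which they cross. Grid intersection graphs are 1-string graphs.

Kratochv\'il~\cite{Kra} showed that grid intersection graphs are \NP-complete to recognize. Musta\c{t}\u{a} \& Pergel obtained hardness on inputs of large girth for every class between \UGIG{} and 1-string graphs~\cite{MP1}, and for every class between grid intersection graphs and string graphs~\cite{MP2}. Chakraborty \& Gajjar~\cite{CG} treated the classes between grid intersection graphs and 1-string graphs on \emph{apex} inputs of large girth, that is, inputs that become planar when one vertex is deleted. Chakraborty, Gajjar \& Rusu~\cite{CGR} then proved the same for \Stab.

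Apex graphs have no $K_6$ minor. On the other hand, graphs with no $K_4$ minor are planar, and a planar graph is a \Stab{} exactly when it is bipartite (\cite{Fel}, see~\cite{CGR}). The remaining case, that of $K_5$-minor-free inputs, was raised for \Stab{} in~\cite[Question~3]{CGR} and for 1-string graphs in~\cite{CG}. Our main result answers both questions.

\begin{mdframed}
\begin{theorem}\label{thm:main}
Fix an integer $g$. Consider bipartite graphs $G$ of girth at least $g$ with two vertices $a,b$ such that $G-\{a,b\}$ is a tree and all other vertices have degree at most $3$. On these inputs it is \NP-hard to distinguish the following cases:
\begin{enumerate}
\item[(a)] $G$ is both a \Stab{} and a \UGIG;
\item[(b)] $G$ is not a 1-string graph.
\end{enumerate}
In particular, recognizing \Stab{} is \NP-complete on these inputs.
\end{theorem}
\end{mdframed}

These inputs have treewidth at most $3$, and hence no $K_5$ minor. They are also apex graphs, since a tree with one extra vertex is planar. So Theorem~\ref{thm:main} strengthens the results of~\cite{MP1,CG,CGR} quoted above. For \Stab{} it is optimal in three respects: a graph is planar if it is one vertex away from a forest, or has treewidth at most $2$, or has no $K_4$ minor.

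It is tempting to replace ``1-string'' by ``string'' in case (b). Unless $\mathsf P=\NP$, this is impossible. A subdivision is \emph{proper} if every edge is subdivided at least once.

\begin{mdframed}
\begin{theorem}\label{thm:string}
Let $G$ be a graph that becomes a forest when two vertices are deleted. Then $G$ is a string graph if and only if no induced subgraph of $G$ is a proper subdivision of $K_{3,3}$. This can be tested in polynomial time.
\end{theorem}
\end{mdframed}

An \emph{\LS-shape} consists of a vertical segment and a horizontal segment going to the right from its bottom end. \emph{Grounded \LS-graphs} are the intersection graphs of \LS-shapes whose top ends lie on one horizontal line. The other main result of~\cite{CGR} is that their recognition is \NP-complete. On the positive side, Cornelsen et al.~\cite{Cor} gave a linear-time test for the variant that also allows mirrored shapes, on biconnected series-parallel graphs without transitive edges. We show that Theorem~\ref{thm:main} has no counterpart for grounded \LS-graphs, whichever minor is excluded.

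\begin{mdframed}
\begin{theorem}\label{thm:L}
For every fixed graph $H$, grounded \LS-graphs can be recognized in linear time among $H$-minor-free graphs. The same holds among graphs of bounded treewidth and among graphs of bounded maximum degree.
\end{theorem}
\end{mdframed}

\medskip\noindent\textbf{Organisation:} Sections~\ref{sec:main}, \ref{sec:string} and~\ref{sec:L} contain the proofs of the three theorems. Section~\ref{sec:end} lists open questions.

\medskip\noindent\textbf{Notations:} We write $[n]=\{1,\dots,n\}$. The set $N[Q]$ consists of the vertices of $Q$ and their neighbours. The \emph{height} of a point is its $y$-coordinate.

\medskip\noindent\textbf{Convention:} Segments are closed. As usual, curves and drawings are taken to be piecewise linear.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We reduce from the following problem, which contains \textsc{3-Partition} and is therefore \NP-hard~\cite{GJ}.

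\begin{center}
\fbox{\parbox{0.93\textwidth}{\textsc{Exact Bin Packing}\\
\textbf{Input:} Positive integers $s_1,\dots,s_n,m,B$, written in unary, with $\sum_i s_i=mB$.\\
\textbf{Question:} Is there a partition $C_1,\dots,C_m$ of $[n]$ with $\sum_{i\in C_j}s_i=B$ for all $j$?}}
\end{center}

\subsection{The reduction}

A \emph{coloured tree} is a tree in which every vertex is red, blue or white. We call red and blue \emph{opposite} colours. For a coloured tree $T$ and an odd integer $k\geq1$, let $G_k(T)$ be obtained by subdividing every edge $k$ times, and adding a vertex $a$ adjacent to the red vertices and a vertex $b$ adjacent to the blue vertices. This is a version with two apices of the construction in~\cite{CG,CGR}. The graph $G_k(T)$ is bipartite and its girth exceeds $k$.

A \emph{striped drawing} of $T$ is a plane drawing in which the red vertices have even integer heights, the blue vertices have odd integer heights, and no other point has integer height. A \emph{strip} is the region between two consecutive integer heights. The proof has three steps.
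\begin{enumerate}
\item[$(i)$] If $G_k(T)$ is a 1-string graph, then $T$ has a striped drawing (Proposition~\ref{prop:lift}).
\item[$(ii)$] If $T$ has maximum degree at most $3$ and a striped drawing, and $k$ is large, then $G_k(T)$ is a \Stab{} and a \UGIG{} (Proposition~\ref{prop:rep}).
\item[$(iii)$] The tree constructed below has a striped drawing if and only if the packing instance has a solution (Propositions~\ref{prop:yes} and~\ref{prop:no}).
\end{enumerate}
Striped drawings are relatives of the leveled planar drawings of Heath \& Rosenberg~\cite{HR}. Step $(iii)$ uses folding rulers, in the spirit of~\cite{HJW}. Trees made of ascending and descending paths also appear in a reduction from \textsc{3-Partition} by Angelini et al.~\cite{Ang}, for upward drawings of bounded span.

\paragraph{The gadgets.}
Let $u,v$ have opposite colours. A \emph{link} between them consists of a white path $z_1z_2z_3z_4$, the edges $uz_2$ and $vz_3$, and one red leaf and one blue leaf at each of $z_1$ and $z_4$.

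A \emph{rod} of length $L\ge3$ has vertices $r_0,\dots,r_L$, alternately red and blue. The pairs $r_0r_1$ and $r_{L-1}r_L$ are edges, and every other consecutive pair is joined by a link.

A \emph{chain} is a sequence of rods in which the last vertex of each rod is the first vertex of the next. Such a vertex $u$ is a \emph{joint}. To \emph{lock} it, we delete its two edges and add a white vertex adjacent to $u$ and to the two former neighbours of $u$.

\paragraph{The numbers.}
After scaling, we may assume that $B$ and all $s_i$ are multiples of $2m$. Put
\[
W=mB,\qquad M=4W,\qquad K=12nM,\qquad c_j=(m-2j)B,\qquad H_t=(-1)^{t+1}(t+1)K.
\]
For $0\le j\le m$ and $\sigma\in\{+1,-1\}^n$, let $o_i=o_i(j,\sigma)=-j+\sum_{l\le i}\sigma_ls_l$ for $0\le i\le n$. Define $d_t=d_t(j,\sigma)$ by $d_0=-j$, by $d_{2n+1}=d_{2n+2}=o_n-c_j$, and, for $i\in[n]$, by
\begin{equation}\label{eq:d}
(d_{2i-1},d_{2i})=
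\begin{cases}
(o_{i-1}+M,\ o_{i-1}+s_i)&\text{if }\sigma_i=+1,\\
(o_{i-1},\ o_{i-1}-M)&\text{if }\sigma_i=-1.
\end{cases}
\end{equation}
All numbers $o_i(j,\sigma)$ lie in $[-m-W,W]$, so any two of them differ by less than $3W$. Also,
\begin{equation}\label{eq:last}
d_{2n+1}(j,\sigma)=-j+2\Big(\sum_{i:\,\sigma_i=+1}s_i-(m-j)B\Big).
\end{equation}

\paragraph{The tree.}
We build chains $P_0,\dots,P_m$. Each starts with a red vertex and is divided into \emph{stages} $t=0,\dots,2n+2$.
\begin{enumerate}
\item Let $0<j<m$. Stage $t$ of $P_j$ begins with a \emph{long} rod of length $(2t+1)K$, except that this length is $K+j$ for $t=0$ and $(4n+3)K-c_j$ for $t=2n+1$. For $i\in[n]$, stage $2i-1$ then has a \emph{short} rod of length $M$, and stage $2i$ has a short rod of length $M-s_i$. Only the joint between stages $0$ and $1$ is locked.
\item Let $j\in\{0,m\}$, and put $\sigma^0=(+1,\dots,+1)$ and $\sigma^m=(-1,\dots,-1)$. Each stage of $P_j$ is a single long rod, and all joints are locked. The lengths are the absolute differences of consecutive terms of the sequence
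\[
0,\ H_0+d_0(j,\sigma^j),\ \dots,\ H_{2n+2}+d_{2n+2}(j,\sigma^j).
\]
\item Let $U$ and $D$ be rods of length $(2n+5)K$, starting with a blue and a red vertex, respectively.
\item Take a white path $p_*p_0p_1\dots p_m$, called the \emph{root path}. Delete the first vertex of each of $U,D,P_0,\dots,P_m$. Join the second vertex of $P_j$ to $p_j$, and the second vertices of $U$ and $D$ to $p_*$.
\end{enumerate}
The resulting coloured tree $T^*$ has polynomial size. Its white vertices have degree at most $3$, and its other vertices have degree at most $2$.

\subsection{The proofs}

\subsubsection{From curves to striped drawings}

\begin{proposition}\label{prop:lift}
If $G_k(T)$ is a 1-string graph, then $T$ has a striped drawing.
\end{proposition}

\begin{proof}
Consider a 1-string representation on the sphere. The curves of $V(T)$ are pairwise disjoint arcs. Contract each of them to a point; the surface is still a sphere. The curves of $a$ and $b$ meet each contracted arc at most once, and no contracted arc meets both. So they become disjoint \emph{simple} arcs $\alpha$ and $\beta$. For each edge $uv$ of $T$, the union of the curves of its subdivision vertices contains an arc from $u$ to $v$. These arcs form an embedding of $T$ that meets $\alpha$ exactly in the red vertices and $\beta$ exactly in the blue vertices. As all intersections were crossings, it avoids the four ends of $\alpha$ and $\beta$.

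We unfold the sphere by the classical pillowcase map. Let $\pi$ be the quotient map of $\mathbb R^2$ by the group of transformations $p\mapsto\pm p+(2i,2j)$, with $i,j\in\mathbb Z$. The quotient is a sphere: it arises from $[-1,1]\times[0,1]$ by gluing the vertical sides together and folding each horizontal side in half. The folded sides are disjoint arcs $\alpha_0$ and $\beta_0$, whose preimages are the horizontal lines of even and of odd height. Over the complement of their four ends, $\pi$ is a covering map.

Apply a homeomorphism that takes $\alpha,\beta$ to $\alpha_0,\beta_0$. Since $T$ is simply connected, its embedding lifts through $\pi$. The lift is injective because the embedding is, and it is a striped drawing.
\end{proof}

\subsubsection{From striped drawings to segments}

A \emph{two-page layout} of a graph is an order $w_1,\dots,w_N$ of its vertices and a partition of its edges into a \emph{left} and a \emph{right page}, such that no page has edges $w_pw_r,w_qw_s$ with $p<q<r<s$.

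\begin{proposition}\label{prop:book}
Suppose that $T$ has a striped drawing. Then some subdivision $T'$ of $T$, with at most five new vertices per edge, has a two-page layout that starts with all the blue vertices, followed by all the red vertices.
\end{proposition}

\begin{proof}
Enclose the drawing in a large rectangle, and consider the horizontal chords of the rectangle at integer heights. Join the right end of the chord at height $i$ to the left end of the chord at height $i+2$, whenever both exist. Also join the left ends of the two lowest chords. These pairs do not interlace along the boundary, so they can be joined by disjoint curves outside the rectangle. The result is a simple arc $\gamma$ that meets $T$ exactly in its non-white vertices. Orient it so that the blue ones come first.

The complement of $\gamma$ is connected. Hence we can draw a tree $Y$, with one node in each face of $T\cup\gamma$, that avoids $\gamma$ and $V(T)$ and crosses each edge of $T$ at most once. Attach the last point of $\gamma$ and all white vertices to $Y$ as leaves, each through an incident face. Prolong $\gamma$ by walking closely around $Y$, passing through the white vertices and stopping just before the walk closes up. The new simple arc contains $V(T)$ and cuts each edge into at most three parts.

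The complement of the new arc is again connected. Following a path in the dual graph, we close it to a Jordan curve while crossing each part at most once. Subdivide $T$ at all crossings. The order along the Jordan curve and its two sides give the layout.
\end{proof}

\begin{proposition}\label{prop:rep}
There is a constant $c$ with the following property. Let $T$ have maximum degree at most $3$, at least two red and two blue vertices, and a striped drawing. Then $G_k(T)$ is a \Stab{} and a \UGIG{} for every odd $k\ge c|V(T)|^2$.
\end{proposition}

\begin{proof}
Take $T'$ and $w_1,\dots,w_N$ from Proposition~\ref{prop:book}, so $N\le6|V(T)|$. We represent the $w_i$ by horizontal segments and $a,b$ by vertical segments. We show that the edges $e$ of $T'$ can then be represented by induced paths of $k_e$ segments, for arbitrarily prescribed odd numbers $k_e$ above a threshold in $O(N^2)$. This suffices: if an edge of $T$ is cut into $r\le6$ parts, we choose their numbers so that $\sum k_e+r-1=k$.

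We describe the right page only. The left page is drawn in the same way after a half-turn about the origin. Every edge has two \emph{halves}, one at each end. List the halves of the right page by increasing index of their vertex, breaking ties so that the two halves of every edge form a matching pair of brackets.

\medskip\noindent\textbf{A stabbed representation.}
We adapt the $\sqcap$-shapes and staircases of~\cite{CGR}. The stab line is $y=x$. Choose $-1<y_1<\dots<y_N<1$ and start with $w_i=[-1,1]\times\{y_i\}$. If the red vertices are $w_p,\dots,w_q$, let $a=\{y_p\}\times[y_p,y_q]$. Define $b$ likewise.

Give the halves strictly decreasing integer abscissas, all at least $2$. Extend each $w_i$ to the largest abscissa of its halves, if it has any. Let $e=w_iw_j$, with $i<j$, have abscissas $X>X'$. Its path goes up from $(X',y_j)$ to $(X',X-\frac12)$, and right to $(X-\frac12,X-\frac12)$. It then reaches $(X,X)$ by $(k_e-3)/2$ pairs of equal steps, up and then right. Finally it goes down to $(X,y_i)$. This is an induced path of $k_e$ segments, each meeting the stab line.

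A vertical segment starting on $w_i$ misses every $w_j$ with $j>i$, because the abscissas decrease. The intervals $[X',X]$ of two edges are disjoint or strictly nested. In the nested case, the inner path lies between the two long vertical segments of the outer path and below all its other segments. So there is no unwanted intersection.

\medskip\noindent\textbf{A unit representation.}
Let $\delta=1/(100N)$. Centre $w_i$ at $(-y_i,y_i)$, where $y_1=0$ and $y_{i+1}-y_i=10\delta$, except that this gap is $10$ after the last blue vertex and after the last red vertex. Give $a$ the same centre as the first red vertex, and $b$ the same centre as the first blue vertex. These segments have the required intersections and lie in the band $|x+y|\le\frac12$.

From every half we grow a path called a \emph{wire}. Number the halves at $w_i$ by $r\in\{0,1,2\}$ in list order. The wire of half $r$ starts with the vertical unit segment whose top end is
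\[
(-y_i+\tfrac12-r\delta,\ y_i+1-2\delta+r\delta).
\]
This segment lies in $x+y>0$ and meets only $w_i$. All further segments will lie in $x+y>\frac12$.

The \emph{tip} of a wire is the top end $(X,Y)$ of its last segment. A \emph{step} $(\xi,\eta)\in(0,1]^2$ appends the horizontal unit segment with right end $(X+\xi,Y)$ and the vertical unit segment with top end $(X+\xi,Y+\eta)$. Both coordinates of the tip increase strictly, so any sequence of steps gives an induced path. The tips are \emph{$d$-spaced} if, from each wire to the next, the abscissa decreases by at least $d$ and the height increases by at least $d$. Initially they are $\delta$-spaced.

In an \emph{ordinary round}, every wire makes one step in $(1-\delta,1]^2$, and the tips are $\delta$-spaced before and after. Let wire $I$ precede wire $J$. The new segments of $I$ lie strictly to the right of the old tip of $J$, and those of $J$ lie strictly above the old tip of $I$. So they miss the old segments of the other wire. Moreover, the new horizontal segment of $I$ lies below the new segments of $J$, and the new vertical segment of $I$ lies to their right. Hence the wires stay disjoint.

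By linear interpolation, $O(N^2)$ ordinary rounds turn a $\delta$-spaced configuration of diameter $O(N)$ into a translate of any other such configuration. Indeed, in each of $R$ rounds let a wire make the step $(1-\frac\delta2,1-\frac\delta2)$ plus $1/R$ times its required displacement, where $R=O(N/\delta)$ is large enough. We now proceed in four phases.
\begin{enumerate}
\item Using at least one ordinary round, make the tips $3$-spaced.
\item Let each wire $I$ make $q_I$ steps $(1/q_I,1/q_I)$, where $q_I\ge1$ is chosen later. The new segments stay within distance $1$ of the old tip in both coordinates, so the wires stay disjoint.
\item Move the tips to points $(X-s\delta,Y+s\delta)$, where $s\le2N$ is the position of the wire in the list.
\item Repeatedly choose an edge whose wires $I,J$ are consecutive, in this order, among the unfinished wires. If their tips are $(X_I,Y_I)$ and $(X_J,Y_J)$, finish both by the segment $[X_J,X_J+1]\times\{Y_I\}$. Then let every unfinished wire make the step $(1,1)$.
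\end{enumerate}
When the finishing segment is added, the only segments that reach height $Y_I$ are the last segments of $I$ and of the unfinished wires after $I$. Of these it meets exactly those of $I$ and $J$. Segments added later to wires after $J$ lie above it. Segments added later to wires before $I$ lie below it or to its right. Later finishing segments lie above it. So the representation is correct.

If all $q_I$ equal $1$, every edge receives an odd number of segments, which is $O(N^2)$. Raising $q_I$ by one adds two segments and does not affect the other phases. Thus all larger odd numbers can be attained.
\end{proof}

\subsubsection{The striped drawings of $T^*$}

We call a long rod \emph{regular} if it goes down in an even stage, or up in an odd stage.

\begin{observation}\label{obs:zigzag}
Let $0<j<m$. Traverse the rods of $P_j$ from height $0$, moving up or down by the length of each rod. Suppose that the long rods are regular, and that the short rods of stages $2i-1$ and $2i$ have directions $\sigma_i$ and $-\sigma_i$, where $+1$ means up. Then the successive turning points, followed by the final point, have heights $H_t+d_t(j,\sigma)$ for $t=0,\dots,2n+2$.
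\end{observation}

Indeed, by induction stage $2i-1$ ends at height $H_{2i-1}+o_{i-1}+\sigma_iM$, and stage $2i$ ends at height $H_{2i}+o_i$. In these stages the turning point is the higher, respectively lower, end of the short rod, which gives~\eqref{eq:d}.

\begin{proposition}\label{prop:yes}
If the packing instance has a solution, then $T^*$ has a striped drawing.
\end{proposition}

\begin{proof}
Let $\sigma^j_i=+1$ exactly when $i\in C_{j+1}\cup\dots\cup C_m$. This agrees with the definition of $\sigma^0$ and $\sigma^m$. As $j$ grows, $\sigma^j_i$ does not increase and $o_i(j,\sigma^j)$ strictly decreases. By~\eqref{eq:d} and~\eqref{eq:last}, every $d_t(j,\sigma^j)$ strictly decreases with $j$.

Draw $p_*,p_0,\dots,p_m$ from top to bottom on the line $x=0$, in the strip $-1<y<0$. Draw $U$ upwards and $D$ downwards along two segments in $x\le0$. Draw $P_j$ along the polygonal line from $p_j$ through the points $(t+1,H_t+d_t(j,\sigma^j))$, for $t=0,\dots,2n+2$. These lines are disjoint, since they are strictly ordered at every integer abscissa. By Observation~\ref{obs:zigzag} and the definition of $P_0$ and $P_m$, the vertices $r_i$ of the rods fit exactly on the successive points of integer height.

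The rest is drawn close to these lines. For a link, put $z_2,z_3$ on the line. Put $z_1$ with its leaves on a parallel segment across the strip on one side, and $z_4$ with its leaves on the other side, using different distances for consecutive links. Put the white vertex of a locked joint just inside the angle at that joint.
\end{proof}

For the converse, fix a striped drawing of $T^*$.

\begin{proposition}\label{prop:rod}
Along every rod the heights of the vertices $r_i$ increase by $1$ at each step, or decrease by $1$ at each step. The two rods at a locked joint have opposite directions.
\end{proposition}

\begin{proof}
Consecutive vertices $r_i$ have opposite colours and are joined by a path with white interior. So they lie on the two boundary lines of one strip.

Let $u$ be an end of a link, say the one adjacent to $z_2$. Suppose that a path with white interior, outside the link, leads from $u$ to a vertex $u'$ of the opposite colour. We claim that the path and the link lie in different strips. Otherwise, erase the rest of the drawing. Beyond the line of $u$, add a point $x$ joined to $u$ and to the two leaves on that line. Beyond the other line, add a point $x'$ joined to $u'$ and to the other two leaves. We obtain a plane subdivision of $K_{3,3}$ with classes $\{x,x',z_2\}$ and $\{z_1,z_4,u\}$, a contradiction.

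The claim applies to every inner vertex $r_i$ of a rod. For a vertex adjacent to the root path, the second path runs along the root path, which has both red and blue neighbours. This proves the first statement. The two former neighbours of a locked joint have the same colour and a common white neighbour. Hence they have the same height, which proves the second statement.
\end{proof}

After a vertical translation by an even integer, and possibly the reflection $y\mapsto-y$, the root path lies in the strip $-1<y<0$. By the claim in the last proof, $U$ goes up, while $D$ and the first rod of each $P_j$ go down, as if they started at height $0$.

The \emph{trace} of a chain is the walk that starts on the root path and visits the vertices $r_i$ of its rods in order. A \emph{window} is an interval $[h,h']$ with integer ends, where $h\le-2$, $h'\ge1$ and $|h|,|h'|\le(2n+4)K$. A chain \emph{exits at the top} if its trace reaches height $h'$ without having reached height $h$. Exiting at the bottom is defined symmetrically. For every window, $U$ exits at the top and $D$ at the bottom.

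\begin{proposition}\label{prop:window}
If $j<j'$, there is no window that $P_j$ exits at the bottom and $P_{j'}$ exits at the top.
\end{proposition}

\begin{proof}
Contract the root path to a point $p$ within its strip. Since $U$ and $D$ were attached to the end $p_*$, they are consecutive around $p$. Read the cyclic order around $p$ so that it starts with $U$ and ends with $D$. This defines a linear order $\prec$ on the chains $P_j$.

Suppose that $P\prec P'$, that $P$ exits some window at the bottom, and that $P'$ exits it at the top. The traces of $U,P,P',D$, up to their exits, contain four arcs from $p$ that are otherwise disjoint. The arcs of $U$ and $P'$, together with a segment of the top line, form a Jordan curve. The arcs of $P$ and $D$ lie on different sides of it. But the bottom line joins them and misses the Jordan curve, a contradiction.

It remains to identify $\prec$. For $j<j'$, consider the window $[-K-j',K]$. The chain $P_{j'}$ exits at the bottom at the end of stage $0$. The chain $P_j$ turns at height $-K-j$, because that joint is locked, and exits at the top in stage $1$. Hence $P_j\prec P_{j'}$.
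\end{proof}

\begin{proposition}\label{prop:no}
If $T^*$ has a striped drawing, then the packing instance has a solution.
\end{proposition}

\begin{proof}
The chains $P_0$ and $P_m$ are fully locked. So their rods are regular, and stage $t$ ends at height $H_t+d_t(j,\sigma^j)$. In the other chains, the short rods and the corrections $j$ and $|c_j|$ add up to at most $2nM+m+W\le K/4$. Thus, in every chain:
\begin{quote}
$(*)$ if the long rods of stages $0,\dots,t$ are regular, then each rod of stage $t$ ends within $K/4$ of height $H_t$.
\end{quote}

\emph{All long rods are regular.} This is known for stages $0$ and $1$. Let $t\ge2$, and assume it for all earlier stages. By $(*)$, all traces stay strictly inside the window $[-(t+\frac12)K,(t+\frac12)K]$ before stage $t$. In either direction, the long rod of stage $t$ leaves this window, on the side to which it points. The chains $P_0$ and $P_m$ both exit on the regular side. By Proposition~\ref{prop:window}, so do all the others.

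\emph{The turning points are ordered.} For $1\le t\le 2n+1$, let $e_t(j)$ be the largest height in stage $t$ of $P_j$ if $t$ is odd, and the smallest if $t$ is even. We claim that
\begin{equation}\label{eq:mono}
e_t(0)\ge e_t(1)\ge\dots\ge e_t(m).
\end{equation}
Suppose that $e_t(j)<e_t(j+1)$. Take the window $[-(t+\frac32)K,\,e_t(j+1)]$ if $t$ is odd, and $[e_t(j),\,(t+\frac32)K]$ if $t$ is even. By $(*)$, one of the two chains exits in stage $t$ and the other in stage $t+1$. In both cases $P_j$ exits at the bottom and $P_{j+1}$ at the top, contrary to Proposition~\ref{prop:window}.

\emph{The short rods come in opposite pairs.} Let $0<j<m$, and let $\sigma^j_i$ be the direction of the short rod of $P_j$ in stage $2i-1$. We show by induction on $i$ that the short rod of stage $2i$ has direction $-\sigma^j_i$. By the induction hypothesis, stage $2i-2$ ends at height $H_{2i-2}+o$, where $o=o_{i-1}(j,\sigma^j)$. If both short rods go up, then
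\[
e_{2i}(j)-H_{2i}=o+M>o_i(0,\sigma^0)=e_{2i}(0)-H_{2i}.
\]
If both go down, then, as $M-s_i\ge3W$,
\[
e_{2i}(j)-H_{2i}=o-2M+s_i<o_{i-1}(m,\sigma^m)-M=e_{2i}(m)-H_{2i}.
\]
Both inequalities contradict~\eqref{eq:mono}. By Observation~\ref{obs:zigzag}, we conclude that $e_t(j)=H_t+d_t(j,\sigma^j)$ for all $j$.

\emph{The partition.} Put $A_j=\{i:\sigma^j_i=+1\}$. If $i\in A_{j+1}\setminus A_j$, then~\eqref{eq:d} and $M>3W$ give $e_{2i-1}(j)<e_{2i-1}(j+1)$, which is impossible. So
\[
[n]=A_0\supseteq A_1\supseteq\dots\supseteq A_m=\emptyset.
\]
Let $\Delta_j=\sum_{i\in A_j}s_i-(m-j)B$. By~\eqref{eq:last} and~\eqref{eq:mono} with $t=2n+1$, we have $0\ge-j+2\Delta_j\ge-m$. Since $\Delta_j$ is a multiple of $2m$, it is zero. Hence the sets $C_j=A_{j-1}\setminus A_j$ form a solution.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

Let $k$ be the least odd integer with $k\ge\max\{g,c|V(T^*)|^2\}$. The graph $G_k(T^*)$ is built in polynomial time and has the required form. If the packing instance has a solution, then case (a) holds by Propositions~\ref{prop:yes} and~\ref{prop:rep}. Otherwise, case (b) holds by Propositions~\ref{prop:lift} and~\ref{prop:no}. Finally, recognizing \Stab{} is in \NP~\cite{CGR}.\qed

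\section{Proof of Theorem~\ref{thm:string}}\label{sec:string}

Contracting curves as in Proposition~\ref{prop:lift} turns a string representation of a proper subdivision of $K_{3,3}$ into a plane drawing of $K_{3,3}$, an argument that goes back to Sinden~\cite{Sin}. So the condition is necessary. For the converse, we use the standard fact that an intersection graph of connected finite unions of segments and polygons is a string graph. Let $F=G-\{a,b\}$ be a forest.

If $ab$ is an edge, contract it and draw the resulting planar graph. Represent each vertex of $G$ by its point together with the half-edges towards its neighbours in $F$, and towards the contracted vertex if it is adjacent to $a$ or $b$. Here $a$ and $b$ use the same point. So $G$ is a string graph, and we may assume that $a$ and $b$ are non-adjacent.

A \emph{terminal} is a neighbour of $a$ or $b$. It is \emph{red} if it is not adjacent to $b$, and \emph{blue} if it is not adjacent to $a$. A subtree of $F$ is \emph{mixed} if it contains a red and a blue terminal. A \emph{fragment} is a maximal subtree, with at least one edge, in which all terminals are leaves. The fragments partition $E(F)$.

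\begin{proposition}\label{prop:frag}
For each fragment $R$, one can find in polynomial time either an induced proper subdivision of $K_{3,3}$ in $G$, or a representation of $R$ in the band $|y|\le1$ with the following property. Only terminals touch the boundary, each in one point. This point has height $1$ only for neighbours of $a$, and height $-1$ only for neighbours of $b$.
\end{proposition}

\begin{proof}
This is clear if $R$ is an edge. Otherwise, let $Q$ be the subtree formed by the non-leaves of $R$. Keep deleting leaves from $Q$, as long as $Q$ stays non-empty and no component of $R-N[Q]$ is mixed.

Suppose that a vertex $z$ has degree at least $3$ in the final tree $Q$. Take leaves $q_1,q_2,q_3$ of $Q$ in three different directions from $z$. Since $q_i$ cannot be deleted, some component of $R-q_i$ avoiding $z$ contains a path from a red to a blue terminal. Its ends are leaves of $R$, so its vertex $v_i$ closest to $z$ is an inner vertex of the path. Also, $v_i$ is not adjacent to $z$. These three paths, the paths from $z$ to the $v_i$, and $a,b$ induce a proper subdivision of $K_{3,3}$ with classes $\{a,b,z\}$ and $\{v_1,v_2,v_3\}$.

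Otherwise $Q$ is a path. Represent it by consecutive touching intervals of the $x$-axis, and each neighbour of $Q$ by a short vertical segment crossing the appropriate interval. If such a neighbour is a terminal, extend it to a permitted boundary line. Attach each component of $R-N[Q]$ to the upper end of its neighbour's segment if it has no blue terminal, and to the lower end otherwise. Draw it as a plane tree on that side, with its terminals on the boundary line, and give every vertex its half-edges.
\end{proof}

Suppose that every fragment has such a representation. Components of $F$ without terminals are drawn separately. Root each other component at a terminal. For each terminal $v$, we represent the subtree rooted at $v$ so that exactly the neighbours of $a$ meet $\{y\ge1\}$ and exactly the neighbours of $b$ meet $\{y\le-1\}$. The representation will be bounded, except for vertical rays of $v$: an upward ray if $v$ is adjacent to $a$, and a downward ray if $v$ is adjacent to $b$. If $v$ has no children, a ray or a line will do.

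Otherwise, consider a fragment $R$ whose top vertex is $v$. By symmetry, assume that $v$ touches the line $y=1$ in its representation. Place the inductively constructed representations of the other terminals $v'$ of $R$ in disjoint vertical slabs. The slab of $v'$ is to the left of $R$ if $v'$ touches $y=1$ to the left of $v$, and to the right of $R$ otherwise. Join the boundary point of $v'$ in $R$ to its ray on the same side, by an arch passing beyond all bounded parts. Order the slabs so that the arches are nested or disjoint, and cut off the unused parts of the rays. No arch passes over the boundary point of $v$, so we can start a ray of $v$ there.

Put the results for all fragments with top vertex $v$ side by side. Merge their upward rays into one by a high horizontal segment, and their downward rays into one by a low horizontal segment. If $v$ is adjacent to both $a$ and $b$, merge the rays instead into a vertical line placed beside everything. This completes the induction.

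Finally, put the components of $F$ side by side, truncate the rays, and represent $a$ and $b$ by large rectangles in $\{y\ge1\}$ and $\{y\le-1\}$. So $G$ is a string graph. The algorithm finds $a,b$ by trying all pairs and applies Proposition~\ref{prop:frag} to every fragment.\qed

\section{Proof of Theorem~\ref{thm:L}}\label{sec:L}

In a graph with ordered vertices, call a quadruple $p<q<r<s$ \emph{bad} if
\begin{itemize}
\item $pr,qs$ are edges and $pq,qr$ are not, or
\item $pq,ps,qr$ are edges and $pr$ is not.
\end{itemize}
An order is \emph{good} if it has no bad quadruple. Jel\'inek \& T\"opfer~\cite{JT} proved that a graph is a grounded \LS-graph if and only if it has a good order. Note that every bad quadruple is covered by two edges.

\begin{observation}\label{obs:cross}
Given a good order of $G$, let $G^+$ arise by adding the edges between consecutive vertices. Let $X,Y$ be disjoint sets that are connected in $G^+$ and have no edge of $G$ between them. Then there are no $x<y<x'<y'$ with $x,x'\in X$ and $y,y'\in Y$.
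\end{observation}

Indeed, if the edges are drawn as semicircles above the order, then an edge of $G^+[X]$ would cross an edge of $G^+[Y]$. An edge between consecutive vertices crosses nothing, so both edges belong to $G$, and their ends form a bad quadruple.

\subsection{Orders with few blocks}

Let $V(G)$ be partitioned into $A,S,B$, with $|S|\le k$ and no edge between the \emph{sides} $A$ and $B$. A \emph{block} of an order is a maximal interval contained in one side.

Let $X_1<\dots<X_q$ be disjoint intervals that avoid $S$. Their \emph{profile} records the relative order of these intervals and the vertices of $S$. It also records which ordered graphs are induced by at most four vertices of $X_1\cup\dots\cup X_q\cup S$, where a vertex of $X_i$ is labelled $i$ and a vertex of $S$ is labelled by its name. For fixed $k$ and $q$ there are finitely many profiles.

\begin{proposition}\label{prop:blocks}
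There is a function $f$ such that, if $G$ has a good order, then it has one with at most $f(k)$ blocks.
\end{proposition}

\begin{proof}
Take a good order with the fewest blocks. Group the blocks into \emph{clusters}, the connected components of the relation ``joined by an edge''. Each cluster lies in one side. No two clusters alternate, by Observation~\ref{obs:cross}. In any order of $G$, a bad quadruple meets at most two of these clusters, since it is covered by two edges.

The \emph{type} of a cluster with at most two blocks consists of its side and the profile of its blocks. The number of types is bounded by some $\tau=\tau(k)$. Suppose that distinct clusters $Q,Q'$ have the same type, and that either both have one block, or $Q'$ lies between the two blocks of $Q$. Slide each block of $Q'$ towards the corresponding block of $Q$ until they are next to each other. This reduces the number of blocks.

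The new order is good. Corresponding blocks were not separated by a vertex of $S$, so the order on $Q\cup Q'\cup S$ is unchanged. So is the order on $V(G)\setminus Q'$. A bad quadruple would therefore lie in $Q'\cup R\cup S$ for a third cluster $R$. As the profiles agree, its vertices in $Q'$ can be replaced by vertices in the corresponding blocks of $Q$, preserving order and adjacency among these vertices and its vertices in $S$. Neither $Q$ nor $Q'$ has an edge to $R$, and corresponding blocks now compare in the same way with every vertex of $R$. We obtain a bad quadruple in $V(G)\setminus Q'$, which is impossible.

By minimality, no such pair $Q,Q'$ exists. So there are at most $\tau$ one-block clusters, and two-block clusters of the same type span disjoint intervals. The gap of a two-block cluster contains a vertex of $S$ or a one-block cluster: if it avoids $S$, it is a union of clusters, and one of smallest span has a single block. Hence the number $p'$ of clusters with at most two blocks satisfies $p'\le\tau+\tau(\tau+k)$.

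Let there be $p$ clusters and $\ell$ blocks, so that $\ell\ge3p-2p'$. List the clusters of the blocks from left to right. This sequence has no alternation $x\dots y\dots x\dots y$. Equal consecutive terms are separated by a vertex of $S$, which happens at most $k$ times. The Davenport--Schinzel bound of order two~\cite{DS} gives $\ell\le2p+k$. Therefore $p\le2p'+k$ and $\ell\le4p'+3k$.
\end{proof}

\subsection{The algorithm}

\begin{proposition}\label{prop:tw}
For every fixed $w$, grounded \LS-graphs can be recognized in linear time among graphs of treewidth at most $w$.
\end{proposition}

\begin{proof}
We use the finite-state method (see~\cite{AF}). Consider graphs with a labelled boundary $S$ of size at most $k=w+1$. Let $G_1\oplus G_2$ be the union of two such graphs, glued along $S$. Call $G_1$ and $G_1'$ \emph{equivalent} if, for every $G_2$, either both or neither of $G_1\oplus G_2$ and $G_1'\oplus G_2$ have a good order.

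The \emph{signature} of $G_1$ is the set of profiles obtained from all orders of $G_1$ and all partitions of $V(G_1)\setminus S$ into at most $f(k)$ intervals. Suppose that $G_1$ and $G_1'$ have the same signature, and that $G_1\oplus G_2$ has a good order. By Proposition~\ref{prop:blocks}, it has one in which $V(G_1)\setminus S$ forms at most $f(k)$ intervals. Replace them by intervals of $G_1'$ with the same profile. Every ordered induced subgraph on four vertices in the new order also occurs in the old one, so the new order is good. Thus graphs with equal signatures are equivalent, and there are finitely many equivalence classes.

Equivalence is preserved by gluing, by adding an isolated boundary vertex, by adding an edge within the boundary, and by forgetting a boundary label, since each operation can be transferred to $G_2$. So these operations act on the classes through finite tables that depend only on $w$. Compute a tree decomposition of width at most $w$ in linear time~\cite{Bod}. It expresses the input by linearly many such operations, which we evaluate using the tables.
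\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
Let $J$ be $K_4$ with every edge subdivided once. A graph with a good order does not contain $J$ as an induced minor. Otherwise, pick vertices $p<q<r<s$ in the branch sets of the four vertices of degree $3$. Let $X$ be the union of the branch sets containing $p$ and $r$ and that of the subdivision vertex between them. Define $Y$ likewise for $q$ and $s$. These sets contradict Observation~\ref{obs:cross}.

Being planar, $J$ is an induced minor of a large grid. Every $H$-minor-free graph of sufficiently large treewidth contains a given grid as an induced minor~\cite{FGT}, and so does every graph of bounded maximum degree and sufficiently large treewidth~\cite{Kor}. In both settings, grounded \LS-graphs therefore have treewidth at most some constant $w$. We test this bound in linear time~\cite{Bod}, reject if it fails, and otherwise apply Proposition~\ref{prop:tw}.
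\end{proof}

\section{Conclusion}\label{sec:end}

Recognizing \Stab{} among $K_t$-minor-free graphs amounts to testing bipartiteness for $t\le4$, and is \NP-complete for $t\ge5$. For grounded \LS-graphs, the problem is solvable in linear time on every minor-closed class other than the class of all graphs.

Chakraborty \& Gajjar~\cite{CG} also asked about string graphs with no $K_5$ minor. Theorem~\ref{thm:string} covers only part of this class.

\begin{question}
Can string graphs be recognized in polynomial time among $K_5$-minor-free graphs?
\end{question}

Theorem~\ref{thm:main} holds at every girth, while Theorem~\ref{thm:L} needs an excluded minor or a degree bound.

\begin{question}
Can grounded \LS-graphs be recognized in polynomial time among graphs of girth at least $5$?
\end{question}

\end{document}
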